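\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\OP}{\mathbb{O}\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\class}{\operatorname{class}}

\title[Local isometric immersions of complex projective spaces]
{The local isometric immersion problem\\ for the complex projective plane}
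\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fubini--Study plane $\CP^2$ has a classical isometric embedding in $\bR^8$. We prove that no open subset of it can be isometrically immersed in $\bR^7$, so that $8$ is the least possible dimension even locally. The Gauss equation is solvable in this codimension, and the obstruction is found one order higher: we put all solutions in a normal form and compute the Spencer group that contains the derivative of the second fundamental form. We also prove that, for every $n\geq 2$, no open subset of $\CP^n$ can be isometrically immersed in $\bR^{4n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a homogeneous Riemannian manifold of dimension $m$. Its \emph{class} is the least integer $r$ such that some nonempty open subset of $M$ has a smooth isometric immersion in $\bR^{m+r}$. The Janet--Cartan theorem gives $\class(M)\leq m(m-1)/2$, but the exact value is known for few metrics.

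Natural test cases are the compact symmetric spaces, many of which have a \emph{canonical embedding} as an orbit of a linear representation (see \cite{K}). For the complex projective space with the Fubini--Study metric this is, up to scale, the map
\begin{equation}\label{canonical}
\CP^n\longrightarrow\{\text{Hermitian matrices of trace }1\}\simeq\bR^{n^2+2n}\,,\qquad [z]\mapsto \frac{zz^*}{|z|^2}\,.
\end{equation}
It gives $\class(\CP^n)\leq n^2$ and realizes $\CP^2$ in $\bR^8$. In the same way the quaternionic and octonionic planes are realized in $\bR^{14}$ and $\bR^{26}$, and Agaoka and Kaneda proved that these two dimensions cannot be lowered, even locally \cite{AK1}.

The complex plane has resisted their methods. Agaoka excluded $\bR^6$ in \cite{A1}, but he found in \cite{A2} that the Gauss equation of $\CP^n$ has solutions in codimension $n^2-1$. Hence no argument based on that equation alone can decide whether $\CP^2$ is locally immersible in $\bR^7$. To the best of our knowledge the question has been open since then (see the survey \cite{AK3}), and the best general estimate is $\class(\CP^n)\geq 2n-2$, proved in \cite{AK2}. Our result answers the question and improves the estimate.

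\begin{theorem}\label{main}
Let $n\geq 2$. No nonempty open subset of $\CP^n$, with the Fubini--Study metric, admits an isometric immersion of class $C^3$ in $\bR^{4n-1}$. In particular
$$\class(\CP^2)=4\,.$$
\end{theorem}

For $n\geq 3$ we obtain $2n\leq\class(\CP^n)\leq n^2$. We do not determine the exact value in those dimensions.

Our use of a Spencer complex is in the spirit of Santi's work on the generalized integrability problem for $G$-structures \cite{S}. There an immersion is replaced by the graded components of a Maurer--Cartan form, which are determined one after the other. Each step is a linear problem, governed by a Spencer complex whose cochains are evaluated only on a subspace and whose coefficients are filtered by the annihilators of that subspace. For Riemannian metrics this produces the Gauss, Codazzi and Ricci equations; whether they can be solved for a given metric is not discussed in \cite{S}.

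Our proof has two steps. First we restrict the curvature equation to the subspace of $(1,0)$-vectors, on which the curvature of $\CP^n$ vanishes, and study the resulting annihilators. This proves the theorem for $n\geq 3$. For $n=2$ it reduces the second fundamental form $h$ to a normal form with three complex coefficients $a,b,d$. Then we go to the next order, where $\nabla h$ is a cocycle of a Spencer complex determined by $h$. The space of cocycles is zero if $d\neq 0$ and four-dimensional if $d=0$. In both cases we deduce that the tangent bundle has a parallel complex line subbundle, which is impossible.

\medskip
In \S\ref{secgauss} we treat the Gauss equation for all $n$. In \S\ref{secspencer} we compute the relevant Spencer group for a locally symmetric $4$-manifold in $\bR^7$. The normal form and the proof of Theorem \ref{main} occupy \S\ref{secplane}, and \S\ref{secappl} lists some consequences.

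\medskip
Several ingredients are due to others. The closest earlier work is that of Agaoka and Kaneda. The idea of drawing consequences from a relation $h(x,t)=0$, as in \eqref{lambda1} below, is theirs \cite{AK1,AK2}; we apply it to complex vectors. Solutions of the Gauss equation of $\CP^2$ in codimension three were considered before, starting with \cite{A2}, and we claim no priority for the normal form, which we derive from scratch. Flat bilinear forms were developed by Moore \cite{M} and applied to K\"ahler submanifolds by Dajczer and Rodr\'{\i}guez \cite{DR}. The prolongations and the characteristic variety of the linearized immersion equation were studied in \cite{KT,BBG,BGY}, and the use of commutative algebra in \S\ref{secspencer} is in the spirit of \cite{BBG}. What we add is the estimate of Proposition \ref{corank}, the determination of the characteristic covectors for every solution in codimension three, and the elimination of all these solutions.

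\section{The Gauss equation of $\CP^n$ and its annihilators}\label{secgauss}

\subsection{\it The structure equations}
By \cite[Thm.~1.1 and \S5.1]{S}, a local isometric immersion of $(M,g)$ in $\bR^{m+r}$ corresponds to a solution $\omega^{-1}+\omega^0$ of the Maurer--Cartan equation of the graded Lie algebra $\bR^{m+r}+\so_{m+r}(\bR)$. The lowest equation says that $\omega^0$ consists of the Levi-Civita connection, a normal connection and a symmetric tensor $h$. The next one says that the essential curvature of $\omega^0$ vanishes, and its three components are the Gauss, Codazzi and Ricci equations. We need only the first two, in their classical form. They hold for any isometric immersion of class $C^3$, for which $h$ is of class $C^1$.

Fix a point of $M$. Let $W$ and $N$ be the \emph{complexified} tangent and normal spaces, so $\dim N=r$. All tensors are extended complex multilinearly, and all dimensions are complex. The scalar product of $N$ is written $\nu\cdot\nu'$, orthogonality in $N$ refers to this bilinear form, and $|\nu|^2=\nu\cdot\bar\nu$. For subspaces $A,B\subset W$, we write $h(A,B)$ for the span of the corresponding values of $h$. The Gauss equation is
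\begin{equation}\label{gauss}
R(w_1,w_2,w_3,w_4)=h(w_1,w_4)\cdot h(w_2,w_3)-h(w_1,w_3)\cdot h(w_2,w_4)\,,
\end{equation}
and the Codazzi equation says that $c=\nabla h$ belongs to $S^3W^*\otimes N$. If $\nabla R=0$, the derivative of \eqref{gauss} is
\begin{multline}\label{derived}
h(w_1,w_4)\cdot c(w,w_2,w_3)+h(w_2,w_3)\cdot c(w,w_1,w_4)\\
=h(w_1,w_3)\cdot c(w,w_2,w_4)+h(w_2,w_4)\cdot c(w,w_1,w_3)\,.
\end{multline}

Now let $M$ be open in $\CP^n$, $n\geq 2$, with the metric scaled to have holomorphic sectional curvature $2$. Then $W=V\oplus\bar V$, where $V$ is the space of $(1,0)$-vectors with Hermitian product $\langle x,y\rangle=g(x,\bar y)$. For $x,u,v,y\in V$ we have
\begin{equation}\label{FS}
R(x,u,\cdot,\cdot)=0\,,\qquad R(x,\bar v,u,\bar y)=\langle x,v\rangle\langle u,y\rangle+\langle x,y\rangle\langle u,v\rangle\,.
\end{equation}
Restricting the first two arguments of \eqref{gauss} to $V$ gives
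\begin{equation}\label{flat}
h(x,w)\cdot h(x',w')=h(x,w')\cdot h(x',w)\qquad(x,x'\in V,\ w,w'\in W)\,,
\end{equation}
while \eqref{gauss} evaluated on $(x,\bar x,y,\bar y)$ gives
\begin{equation}\label{positive}
|h(x,\bar y)|^2=|h(x,y)|^2+|x|^2|y|^2+|\langle x,y\rangle|^2\qquad(x,y\in V)\,.
\end{equation}

A bilinear map is \emph{nonsingular} if it does not vanish on any pair of nonzero vectors. By \eqref{positive}, $h:V\times\bar V\to N$ is nonsingular. We will repeatedly use Hopf's lemma \cite{H}: \emph{if $A,B$ are nonzero complex vector spaces and $A\times B\to C$ is nonsingular, then $\dim C\geq\dim A+\dim B-1$.} Indeed, the kernel of $A\otimes B\to C$ meets the cone of decomposable tensors only at $0$, and that cone has dimension $\dim A+\dim B-1$.

\subsection{\it Annihilators}
For $t\in W$ we call
$$X_t=\{x\in V\ |\ h(x,t)=0\}$$
the \emph{annihilator of $t$ in $V$}. Write $t=u+\bar y$ with $u,y\in V$, and put $\lambda_v=h(\bar v,t)$ for $v\in V$. If $x\in X_t$, then \eqref{gauss} gives $\lambda_v\cdot h(x,w)=R(x,\bar v,t,w)$ for all $w$. By \eqref{FS} this means that, for $x\in X_t$ and $v,x'\in V$,
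\begin{align}
\lambda_v\cdot h(x,\bar x')&=\langle x,v\rangle\langle u,x'\rangle+\langle x,x'\rangle\langle u,v\rangle\,,\label{lambda1}\\
\lambda_v\cdot h(x,x')&=-\langle x,v\rangle\langle x',y\rangle-\langle x,y\rangle\langle x',v\rangle\,.\label{lambda2}
\end{align}
Moreover, \eqref{flat} gives
\begin{equation}\label{orth}
h(V,t)\perp h(X_t,W)\,.
\end{equation}

\begin{lemma}\label{annihilator}
If $t=u+\bar y\neq 0$ and $X_t\neq 0$, then $u\neq 0$ and $r\geq 2n-3+\dim X_t$.
\end{lemma}

\begin{proof}
Let $j=\dim X_t$. Since $h$ is nonsingular on $V\times\bar V$, we have $u\neq 0$. Let $V'$ be the Hermitian orthogonal of $u$ in $V$. By Hopf's lemma, $\dim h(X_t,\bar V')\geq j+n-2$.

For $v\in V'$, formula \eqref{lambda1} shows that $\lambda_v$ is orthogonal to $h(X_t,\bar V')$, and that $\lambda_v\cdot h(x,\bar u)=|u|^2\langle x,v\rangle$ for $x\in X_t$. So if $x\in X_t$ and $h(x,\bar u)\in h(X_t,\bar V')$, then $x\in\bC u$. Hence
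$$\dim h(X_t,\bar V)\geq (j+n-2)+(j-1)\,.$$
Finally $\dim h(V,t)=n-j$, and \eqref{orth} gives $r\geq (n-j)+(2j+n-3)$.
\end{proof}

\begin{proposition}\label{corank}
If the Gauss equation of $\CP^n$, $n\geq 2$, has a solution $h$ in codimension $r=2n-1$, then $n=2$ and there is a nonzero $t\in W$ with $h(V,t)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{annihilator}, $\dim X_t\leq 2$ for every $t\neq 0$. It therefore suffices to find $t\neq 0$ with $X_t=V$.

Choose a nonzero $x\in V$ for which $U=h(x,W)$ has maximal dimension, and write $\dim U=2n-1-k$. Since $U$ contains the $n$-dimensional space $h(x,\bar V)$, we have $0\leq k\leq n-1$. The kernel $K$ of $h(x,\cdot):W\to N$ has dimension $k+1$. For $t\in K$, \eqref{orth} gives $h(V,t)\subset U^\perp$, and $\dim U^\perp=k$. Thus $\dim X_t\geq n-k$, and $k$ equals $n-1$ or $n-2$.

\smallskip\noindent{\it Case $k=n-1$.} By maximality, $h(x',W)=h(x',\bar V)$ for all nonzero $x'\in V$. Fix a nonzero $u\in V$. For each $x'\neq 0$ there is a unique $\psi(x')\in\bar V$ with $h(x',u)=h(x',\psi(x'))$. By Cramer's rule $\psi$ is a holomorphic map $\bP(V)\to\bar V$, so it is constant. Then $t=u-\psi$ is nonzero and $X_t=V$.

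\smallskip\noindent{\it Case $k=n-2$.} Every nonzero $t\in K$ has $\dim X_t=2$ and $h(V,t)=U^\perp$. If $n=2$ we are done, so assume $n\geq 3$. By \eqref{orth}, each such $X_t$ is contained in
$$X=\{x'\in V\ |\ h(x',W)\subset U\}\,.$$
Since $\dim U=n+1$, Hopf's lemma for $X\times\bar V\to U$ gives $\dim X\leq 2$. Therefore $X_t=X$ for all nonzero $t\in K$, and $h$ induces a nonsingular map $(V/X)\times K\to U^\perp$. Hopf's lemma now gives $n-2\geq(n-2)+(n-1)-1$, contradicting $n\geq 3$.
\end{proof}

\section{Four-manifolds in $\bR^7$ and their Spencer cocycles}\label{secspencer}

In this section $\dim W=4$ and $\dim N=3$. For $\nu\in N$ let $h_\nu=\nu\cdot h\in S^2W^*$. We assume that $\nu\mapsto h_\nu$ is injective and denote its image by $L$.

Consider the subspace $\ga=\Lambda^2W^*\oplus L$ of $W^*\otimes W^*$. Its $p$-th prolongation $\ga^{(p)}$ is the space of $1$-forms $\theta=\sum\theta_i\,dw^i$ on $W$, with homogeneous polynomial coefficients of degree $p+1$, such that
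$$\varepsilon(\theta)=\tfrac12(\partial_i\theta_j+\partial_j\theta_i)$$
takes values in $L$. We are interested in $\ga^{(3)}$, which is the space of cocycles of the Spencer operator $\ga^{(2)}\otimes W^*\to\ga^{(1)}\otimes\Lambda^2W^*$.

\begin{lemma}\label{cocycle}
If $c\in S^3W^*\otimes N$ satisfies \eqref{derived}, then there is $\theta\in\ga^{(3)}$ such that $\varepsilon(\theta)(w)=h_{c(w,w,w)}$ for all $w\in W$.
\end{lemma}

\begin{proof}
Put $\varepsilon_{ij}(w)=h_{ij}\cdot c(w,w,w)$. Then \eqref{derived} reads
$$\partial_k\partial_l\varepsilon_{ij}+\partial_i\partial_j\varepsilon_{kl}=\partial_j\partial_l\varepsilon_{ik}+\partial_i\partial_k\varepsilon_{jl}\,.$$
So the forms $\sum_i(\partial_k\varepsilon_{ij}-\partial_j\varepsilon_{ik})\,dw^i$ are closed. They are the differentials of cubic polynomials $\alpha_{kj}=-\alpha_{jk}$. The forms $\sum_k(\varepsilon_{kj}+\alpha_{kj})\,dw^k$ are then closed as well, hence equal to $d\theta_j$ for quartic polynomials $\theta_j$. By construction $\varepsilon(\theta)=(\varepsilon_{ij})$.
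\end{proof}

\begin{definition}
A point $[\xi]\in\bP(W^*)$ is \emph{characteristic} if the symmetric product $\xi\eta$ lies in $L$ for some nonzero $\eta\in W^*$. It is \emph{simple} if moreover $\eta$ is unique up to scale and, for $\xi',\eta'\in W^*$,
$$\xi\eta'+\xi'\eta\in L\quad\text{implies}\quad\xi'\in\bC\xi\,.$$
\end{definition}

Characteristic points exist exactly when $L$ contains a nonzero form of rank at most $2$.

\begin{proposition}\label{spencer}
Suppose that the characteristic points are $[\xi_1],\dots,[\xi_\ell]$, where $\ell\geq 0$, that they are all simple, and that the $\xi_i$ are linearly independent. Write $\xi_i\eta_i=h_{\nu_i}\neq 0$. Then $\dim\ga^{(3)}=\ell$, and every solution $c\in S^3W^*\otimes N$ of \eqref{derived} has the form
$$c=\sum_{i=1}^{\ell}A_i\,\xi_i^3\otimes\nu_i\,,\qquad A_i\in\bC\,.$$
In particular, $c=0$ if there are no characteristic points.
\end{proposition}

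\begin{proof}
Let $L^\circ\subset S^2W$ be the annihilator of $L$; it has dimension $7$. On $\bP^3=\bP(W^*)$ consider the bundle map
$$\phi:L^\circ\otimes\cO(-1)\longrightarrow W\otimes\cO\,,\qquad\phi_\xi(\sigma)=\sigma(\xi,\cdot)\,,$$
and its cokernel sheaf $\cM$. After twisting by $\cO(4)$, it induces on global sections a map
$$\Phi:L^\circ\otimes S^3W\longrightarrow W\otimes S^4W\,.$$
The transpose of $\Phi$ sends $\theta$ to the map $\sigma\mapsto\sum\sigma^{ij}\partial_i\theta_j$. So $\ga^{(3)}$ is the dual of $\operatorname{coker}\Phi$.

The fibre of $\cM$ at $[\xi]$ is dual to $\{\eta\ |\ \xi\eta\in L\}$. Hence $\cM$ is supported on the characteristic points, and its stalk at $[\xi_i]$ is cyclic, say $\cO_{[\xi_i]}/I$. If $I$ were not the maximal ideal, this ring would map onto $\bC[\epsilon]/(\epsilon^2)$. That would give $\xi'\notin\bC\xi_i$ and $\eta'$ with $(\xi_i+\epsilon\xi')(\eta_i+\epsilon\eta')\in L\oplus\epsilon L$, contrary to simplicity. Thus $\dim H^0(\cM(4))=\ell$.

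We now use the Buchsbaum--Rim complex (\cite{BR}, \cite[Thm.~A2.10]{E}). For a map $F\to G$ of vector bundles of ranks $7$ and $4$, with $G$ trivial, it is a complex
$$0\to\Lambda^7F\otimes(S^2G)^*\to\Lambda^6F\otimes G^*\to\Lambda^5F\to F\to G\to 0$$
that is exact wherever $F\to G$ is surjective. For $\phi$, after twisting by $\cO(4)$, it becomes
$$0\to\cO(-3)^{10}\to\cO(-2)^{28}\to\cO(-1)^{21}\to\cO(3)^7\to\cO(4)^4\to 0\,.$$
Place the last term in degree $0$ and compute the hypercohomology $\mathbb{H}^0$ in two ways. The first three terms have no cohomology on $\bP^3$ and the last two have only $H^0$, so $\mathbb{H}^0=\operatorname{coker}\Phi$. The homology sheaves have finite support and hence no higher cohomology, so $\mathbb{H}^0=H^0(\cM(4))$. This proves $\dim\ga^{(3)}=\ell$.

The $1$-forms $\theta^i(w)=\xi_i(w)^4\,\eta_i$ satisfy $\varepsilon(\theta^i)(w)=4\,\xi_i(w)^3\,h_{\nu_i}$. They are linearly independent, so they form a basis of $\ga^{(3)}$. The formula for $c$ follows from Lemma \ref{cocycle} and the injectivity of $\nu\mapsto h_\nu$.
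\end{proof}

\section{Immersions of $\CP^2$ in codimension three}\label{secplane}

From now on $n=2$, $r=3$, and $h$ is a solution of the Gauss equation of $\CP^2$.

\subsection{\it Adapted frames}
By Proposition \ref{corank} and Lemma \ref{annihilator}, there is $t=u+\bar y$ with $h(V,t)=0$ and $|u|=1$. We call a basis $(e_0,e_1)$ of $V$ \emph{adapted} if $e_0=u$ for such a $t$, $\langle e_0,e_1\rangle=0$ and $|e_1|^2=2$. Multiplying $e_0$ and $e_1$ by complex numbers of modulus one gives again an adapted basis. Define $a,b\in\bC$ by
$$t=e_0-b\,\bar e_0-a\,\bar e_1\,.$$

\begin{proposition}\label{normal}
In an adapted basis, the vectors
$$E_0=h(e_0,\bar e_1)\,,\qquad E_1=h(e_0,\bar e_0)\,,\qquad E_2=h(e_1,\bar e_0)=\bar E_0$$
form a basis of $N$, and $h(e_1,\bar e_1)=E_1$. There is $d\in\bC$ such that
\begin{equation}\label{nf}
\begin{gathered}
h(e_0,e_0)=aE_0+bE_1\,,\qquad h(e_0,e_1)=aE_1+bE_2\,,\\
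h(e_1,e_1)=dE_0+4aE_2\,.
\end{gathered}
\end{equation}
The number $\kappa=1-|b|^2-4|a|^2$ satisfies
\begin{equation}\label{relation}
3\kappa=|b|^2-|d|^2>0\,,
\end{equation}
so $b\neq 0$. The vectors
\begin{equation}\label{F}
\begin{aligned}
F_0&=h(\bar t,e_1)=-\bar a d\,E_0-a\bar b\,E_1+\kappa\,E_2\,,\\
F_1&=h(t,\bar e_0)=h(\bar t,e_0)=-a\bar b\,E_0+(\kappa+3|a|^2)E_1-\bar a b\,E_2\,,\\
F_2&=h(t,\bar e_1)=\kappa\,E_0-\bar a b\,E_1-a\bar d\,E_2
\end{aligned}
\end{equation}
satisfy $F_i\cdot E_j=2\delta_{ij}$.
\end{proposition}

\begin{proof}
Put $F_1=\lambda_{e_0}$, $F_2=\lambda_{e_1}$ and $F_0=\bar F_2$. By \eqref{lambda1}, the only nonzero products of these vectors with the vectors $h(e_i,\bar e_j)$ are
$$F_0\cdot h(e_0,\bar e_1)=F_1\cdot h(e_0,\bar e_0)=F_1\cdot h(e_1,\bar e_1)=F_2\cdot h(e_1,\bar e_0)=2\,.$$
Hence $(F_i)$ and $(E_j)$ are bases of $N$ with $F_i\cdot E_j=2\delta_{ij}$, and $h(e_1,\bar e_1)=E_1$.

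The first two formulas in \eqref{nf} say that $h(e_0,t)=h(e_1,t)=0$. Since $\langle e_1,y\rangle=-2a$, equation \eqref{lambda2} gives $F_1\cdot h(e_1,e_1)=0$ and $F_2\cdot h(e_1,e_1)=8a$, which is the third formula. Expanding $h(t,\bar e_0)$ and $h(t,\bar e_1)$ by means of the conjugates of \eqref{nf} gives \eqref{F}; in particular $F_1$ is real. Also $2\kappa=F_2\cdot F_0=|F_2|^2>0$.

By \eqref{flat}, $E_0\cdot E_2=E_1\cdot E_1$. Call this positive number $\rho$, and put $Z=\bar a d\,E_0\cdot E_0+a\bar d\,E_2\cdot E_2$. From \eqref{F},
$$2=F_0\cdot E_0+F_2\cdot E_2-F_1\cdot E_1=(\kappa-3|a|^2)\rho-Z\,.$$
From \eqref{positive} with $x=y=e_1$,
$$\rho-8=|h(e_1,e_1)|^2=(|d|^2+16|a|^2)\rho+4Z\,.$$
Eliminating $Z$ gives $|d|^2+4|a|^2+4\kappa=1$, which is \eqref{relation}.
\end{proof}

\begin{remark}
Solutions do exist, as was shown in \cite{A2}. For example, take $a=d=0$, $b=\sqrt3/2$, $E_0\cdot E_2=E_1\cdot E_1=8$, and all other products $E_i\cdot E_j$ equal to zero.
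\end{remark}

\subsection{\it Characteristic covectors}
Since the $E_j$ span $N$, the map $\nu\mapsto h_\nu$ is injective and \S\ref{secspencer} applies. Put $\nu_j=\nu\cdot E_j$. In the basis $(e_0,e_1,\bar e_1,\bar e_0)$ the matrix of $h_\nu$ is
\begin{equation}\label{matrix}
\begin{pmatrix}
a\nu_0+b\nu_1&a\nu_1+b\nu_2&\nu_0&\nu_1\\
a\nu_1+b\nu_2&d\nu_0+4a\nu_2&\nu_1&\nu_2\\
\nu_0&\nu_1&4\bar a\nu_0+\bar d\nu_2&\bar b\nu_0+\bar a\nu_1\\
\nu_1&\nu_2&\bar b\nu_0+\bar a\nu_1&\bar b\nu_1+\bar a\nu_2
\end{pmatrix},
\end{equation}
and its row space contains the covectors
\begin{equation}\label{rows}
h_\nu(t,\cdot)=(0,0,\nu\cdot F_2,\nu\cdot F_1)\,,\qquad h_\nu(\bar t,\cdot)=(\nu\cdot F_1,\nu\cdot F_0,0,0)\,.
\end{equation}

\begin{proposition}\label{ranktwo}
If $\nu\neq 0$ and $h_\nu$ has rank at most $2$, then $d=0$ and $\nu$ is a multiple of $E_0$ or of $E_2$. Conversely, if $d=0$ and $s=3a/b$, then $h_{E_2}$ has rank $2$, its kernel $P$ is spanned by $\bar t$ and $q=e_1-se_0$, and
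\begin{itemize}
\item[i)] $W=P\oplus\bar P$;
\item[ii)] $h_\mu$ vanishes on $P\times P$ only if $\mu\in\bC E_2$;
\item[iii)] if $a\neq 0$, then $h(p,p)\neq 0$ for all nonzero $p\in P$.
\end{itemize}
\end{proposition}

\begin{proof}
We start with a computation. Suppose that $(\nu_0,\nu_1,\nu_2)=(1,s,s^2)$ for an arbitrary $s\in\bC$, and set
$$\chi=bs^3-3as^2-d\,,\qquad\chi^*=\bar b-3\bar a s-\bar d s^3\,.$$
The second row of \eqref{matrix} is $s$ times the first if and only if $\chi=0$. The minor formed by the last two rows and by the first and third columns equals $\chi^*$. By \eqref{relation} and \eqref{F},
\begin{equation}\label{identities}
\begin{gathered}
3\,\nu\cdot F_2=b\chi^*+\bar d\chi\,,\qquad\nu\cdot F_1=s\,(\nu\cdot F_2)-a\chi^*\,,\\
3s\,(\nu\cdot F_0)=\bar b\chi+d\chi^*\,.
\end{gathered}
\end{equation}

Now let $\nu\neq 0$ be any vector for which $h_\nu$ has rank at most $2$. The covectors \eqref{rows} are not both zero. Replacing $\nu$ by $\bar\nu$ if necessary, assume $h_\nu(t,\cdot)\neq 0$. This covector vanishes on $V$, so the restriction of the row space to $V$ has dimension at most $1$. By symmetry of the matrix, its first two rows are linearly dependent.

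If $\nu_0=0$, this forces $\nu_1=0$ and then $b\nu_2^2=0$, which is impossible. So we may rescale $\nu$ to have $(\nu_0,\nu_1,\nu_2)=(1,s,s^2)$, and then $\chi=0$. Since $h_\nu(t,\cdot)\neq 0$, the first two identities in \eqref{identities} give $\chi^*\neq 0$. Thus the last two rows are independent, and the argument just used, with $\bar t$ and $\bar V$ in place of $t$ and $V$, shows that $h_\nu(\bar t,\cdot)=0$. So $\nu\cdot F_0=\nu\cdot F_1=0$, that is, $\nu\in\bC E_2$. The third identity gives $d\chi^*=0$, hence $d=0$.

Conversely, let $d=0$ and $s=3a/b$, and define $\nu$ by $\nu_j=s^j$. Then $\chi=0$ and $3\kappa=|b|^2$, and \eqref{F}, \eqref{identities} give $\nu\cdot F_0=\nu\cdot F_1=0$. As $\nu\cdot E_0=1$, we get $\nu=E_2/\rho$ with $\rho=|E_2|^2$. Therefore
$$\frac{6}{\rho}=3\,\nu\cdot F_2=b\chi^*=|b|^2(1-|s|^2)\,,$$
so $|s|<1$ and $\chi^*\neq 0$. The kernel of $h_\nu$ contains $\bar t$ and $q$, and the last two rows of \eqref{matrix} are independent. Hence the rank is $2$ and the kernel is as stated.

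(i) Modulo $q$ and $\bar q$ we have $t\equiv e_0-\beta\bar e_0$, where $\beta=b+a\bar s=b(1+|s|^2/3)$. Relation \eqref{relation} reads $4|b|^2(1+|s|^2/3)=3$, so $|\beta|^2=(3+|s|^2)/4<1$. Hence $t,\bar t,q,\bar q$ are independent.

(ii) By \eqref{F}, $h(q,\bar t)=F_0-sF_1$ and $h(\bar t,\bar t)=-\bar aF_0-\bar bF_1$. These vectors span the same plane as $F_0,F_1$, because $\bar b+\bar as=\bar\beta\neq 0$. So $\mu\cdot F_0=\mu\cdot F_1=0$, that is, $\mu\in\bC E_2$.

(iii) A vector of $P$ has the form $p=z_0e_0+z_1e_1+z_2\bar e_0$. Suppose $h(p,p)=0$. The coefficient of $E_0$ in $h(p,p)$ is $az_0^2$, so $z_0=0$. The coefficient of $E_1$ is then $\bar bz_2^2$, so $z_2=0$. Finally the coefficient of $E_2$ is $4az_1^2$, so $p=0$.
\end{proof}

When $d=0$ we factor $h_{E_2}=\xi_1\xi_2$, where $\xi_1,\xi_2$ are independent covectors vanishing on $P$. Then $h_{E_0}=\bar\xi_1\bar\xi_2$, where $\bar\xi(w)=\overline{\xi(\bar w)}$. By (i), the covectors $\xi_1,\xi_2,\bar\xi_1,\bar\xi_2$ form a basis of $W^*$.

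\begin{corollary}\label{derivative}
Let $c\in S^3W^*\otimes N$ be a real solution of \eqref{derived}. If $d\neq 0$, then $c=0$. If $d=0$, then there are $A_1,A_2\in\bC$ with
\begin{equation}\label{cform}
c=(A_1\xi_1^3+A_2\xi_2^3)\otimes E_2+(\bar A_1\bar\xi_1^3+\bar A_2\bar\xi_2^3)\otimes E_0\,.
\end{equation}
\end{corollary}

\begin{proof}
We check the hypotheses of Proposition \ref{spencer}. If $d\neq 0$, there are no characteristic points by Proposition \ref{ranktwo}. If $d=0$, they are $[\xi_1],[\xi_2],[\bar\xi_1],[\bar\xi_2]$, and for each of them the second factor $\eta$ is unique up to scale.

Suppose $\xi_1\eta'+\xi'\xi_2\in L$. This form vanishes on $P\times P$, so by (ii) it is a multiple of $\xi_1\xi_2$. Then $\xi_1$ divides $\xi'\xi_2$, and $\xi'\in\bC\xi_1$. So $[\xi_1]$ is simple. The same holds for the other three points, by symmetry and conjugation. The reality of $c$ gives the relation between the coefficients in \eqref{cform}.
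\end{proof}

\subsection{\it Proof of Theorem \ref{main}}
An immersion of an open subset $M\subset\CP^n$ in $\bR^{4n-1}$ has codimension $2n-1$. By Proposition \ref{corank} we must have $n=2$, and Proposition \ref{normal} applies at every point.

The map $V\otimes\bar V\to N$ induced by $h$ is onto, and its kernel is spanned by
$$\Theta=e_0\otimes\bar e_0-e_1\otimes\bar e_1\,.$$
As a Hermitian endomorphism of $V$, $\Theta$ has eigenvalues $1$ and $-2$, with eigenlines $\bC e_0$ and $\bC e_1$. It is the unique element of the kernel with trace $-1$, so it is a tensor field of class $C^1$. After shrinking $M$ we can therefore choose an adapted frame field $(e_0,e_1)$ of class $C^1$. Then $E_j$, $t$, $a$, $b$, $d$ are of class $C^1$, and $c=\nabla h$ is described at each point by Corollary \ref{derivative}.

We claim that \emph{the line bundle $\bC e_1$ is parallel on some nonempty open set}. This holds wherever $\nabla h$ vanishes on an open set. Indeed the line bundle $\bC\Theta$ is then parallel; so is $\Theta$, because its trace is constant; and so are its eigenlines. After shrinking $M$ again, we are in one of three cases.

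\smallskip\noindent{\it Case $d\neq 0$ everywhere.} Then $\nabla h=0$ by Corollary \ref{derivative}.

\smallskip\noindent{\it Case $d\equiv 0$ and $a\neq 0$ everywhere.} The planes $P$ form a bundle of class $C^1$. For a section $p$ of this bundle we have $E_2\cdot h(p,\cdot)=0$. Differentiating $E_2\cdot h(p,p)=0$ in a direction $w$ therefore gives
$$E_2\cdot c(w,p,p)=-(\nabla_wE_2)\cdot h(p,p)\,.$$
By \eqref{cform} the left side equals $|E_2|^2\sum_i\bar A_i\,\bar\xi_i(w)\,\bar\xi_i(p)^2$. Since $w$ is arbitrary, each quadratic form $\bar A_i\bar\xi_i^2|_P$ belongs to $L|_P$.

By Proposition \ref{ranktwo}(i) and (ii), the covectors $\bar\xi_1,\bar\xi_2$ are independent on $P$ and $\dim L|_P=2$. If $A_1\neq 0$ at some point, then $L|_P$ is spanned there by $\bar\xi_1^2$ and $\bar\xi_1\bar\xi_2$. A nonzero $p\in P$ with $\bar\xi_1(p)=0$ would then satisfy $h(p,p)=0$, contrary to Proposition \ref{ranktwo}(iii). So $A_1=0$, and likewise $A_2=0$. Again $\nabla h=0$.

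\smallskip\noindent{\it Case $d\equiv 0$ and $a\equiv 0$.} Now $e_1\in P$, so \eqref{cform} gives $c(w,e_1,e_1)\in\bC E_0$. On the other hand, $h(e_1,e_1)=0$ identically and $h(e_0,e_1)=bE_2$. Write $\nabla_we_1\equiv\tau(w)e_0$ modulo $e_1$. Differentiating $h(e_1,e_1)=0$ gives
$$c(w,e_1,e_1)=-2b\,\tau(w)E_2\,.$$
Since $E_0$ and $E_2$ are independent and $b\neq 0$, we get $\tau=0$. The claim is proved.

\smallskip
A parallel subbundle is smooth and invariant under the curvature operators. Hence $R(\cdot,\cdot,e_1,\bar e_0)=0$ on an open set. But \eqref{FS} gives $R(e_0,\bar e_1,e_1,\bar e_0)=2$. This contradiction shows that the immersion does not exist. Together with \eqref{canonical}, it gives $\class(\CP^2)=4$.\qed

\section{Applications}\label{secappl}

\subsection{\it Projective planes}
Theorem \ref{main} supplies the case that was missing from \cite{AK1}.

\begin{corollary}
The least dimension of a Euclidean space in which a nonempty open subset of $\CP^2$, $\HP^2$ or $\OP^2$ can be smoothly and isometrically immersed is $8$, $14$ or $26$, respectively. In each case it is attained globally by the canonical embedding.
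\end{corollary}

\subsection{\it Immersions into spheres}
A round sphere $S^k$ of any radius lies in $\bR^{k+1}$, and the image of \eqref{canonical} lies in a sphere of dimension $n^2+2n-1$. This gives the following.

\begin{corollary}
For $n\geq 2$, no nonempty open subset of $\CP^n$ has a $C^3$ isometric immersion in a round sphere of dimension $4n-2$. The least dimension of a round sphere in which an open subset of $\CP^2$ can be so immersed is $7$.
\end{corollary}

\begin{remark}
Some regularity is necessary in these statements. By the Nash--Kuiper theorem, small open subsets of $\CP^n$ have $C^1$ isometric embeddings in $\bR^{2n+1}$.
\end{remark}

\end{document}
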